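# A Sharp Threshold for Learning with Minimal Information in Large Continuous Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simple payoff-based rules are known to learn Nash equilibrium in continuous games with special structure: strategic complements, a potential, or monotonicity. We study large network games with independent Gaussian weights, which need have none of these properties. A mean squared slope of best responses, $\theta$, separates two regimes. If $\theta<1$, a payoff-based rule reaches an approximate equilibrium in a number of rounds independent of the number $N$ of players. If $\theta>1$, every procedure needs order $N$ rounds, even one that is centralized and observes all payoffs. In linear-quadratic games the threshold is the interaction strength $\sigma=\sqrt2$, twice the value at which monotonicity fails. Below it, equilibrium is essentially unique, and the dampened gradient approximation process of Bervoets, Bravo and Faure, with truncated actions, reaches it.

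## 1 Introduction

This paper locates, within a broad family of large games, the boundary between those in which Nash equilibrium can be learned quickly from payoffs and those in which it cannot.

Bervoets, Bravo and Faure (2018) introduced the *dampened gradient approximation process* (DGAP). Each player perturbs her action at random, observes the change in her payoff, and adjusts accordingly. They prove convergence results for games with strategic complements, locally ordinal potential games, and games satisfying the condition of Rosen (1965). These conditions are sufficient, and each requires special structure. The classical negative results concern games constructed to be hard. Two questions lie in between. How much structure does a simple rule need? When it fails, would a better informed or more sophisticated rule succeed?

We answer both for network games with weights drawn independently at random. Section 2 presents the model and an index $\theta$, which is computed from a single player's best response.

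Section 3 treats general strongly concave payoffs (Theorem 1). If $\theta<1$ and actions are bounded, a payoff-based rule finds an approximate equilibrium in a number of rounds independent of $N$. If $\theta>1$, no procedure finds one within $\delta N$ rounds, for some $\delta>0$. The lower bound allows unlimited communication, memory and computation. Its order is optimal, since $N$ rounds suffice to reveal the network.

Section 4 treats linear-quadratic games with nonnegative actions, the standard model of the network literature. With weights of variance $\sigma^2/N$, these games cease to be monotone at $\sigma=1/\sqrt2$, while $\theta$ crosses one only at $\sigma=\sqrt2$. For all $\sigma<\sqrt2$ we prove that equilibrium exists and is essentially unique. We also prove that, along any play of at most $\delta N$ rounds, marginal payoffs point towards equilibrium, as they would in a strongly monotone game (Theorem 2). It follows that the DGAP reaches equilibrium in a time independent of $N$ (Theorem 3). In these games, the threshold for the DGAP is therefore the threshold for all learning procedures.

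The results have limits. They concern independent Gaussian weights, large $N$, and the first $\delta N$ rounds. We do not prove convergence as time tends to infinity with $N$ fixed, and we do not treat $\theta=1$.

***Related Literature***

Payoff-based learning in continuous games has since been developed mainly under monotonicity (Bravo, Leslie and Mertikopoulos, 2018; Tatarenko and Kamgarpour, 2020; Dong, Wang and Yu, 2024). The inequality in Theorem 2 is an approximate form of the variational stability of Mertikopoulos and Zhou (2019). Rules based on random search (Foster and Young, 2006; Germano and Lugosi, 2007) cover generic finite games but are slow in large ones. Hart and Mas-Colell (2003), Hart and Mansour (2010) and Babichenko (2016) prove worst-case impossibility and complexity results. Our lower bound is smaller than the exponential worst-case bounds, but it holds for typical games and begins exactly where learning stops being easy.

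The location of the threshold was predicted by physicists, for particular dynamics and by non-rigorous methods. The mean dynamics of the DGAP in our linear-quadratic games is a random Lotka–Volterra system. For this system Bunin (2017) and Galla (2018), following Opper and Diederich (1992), predicted a unique attracting equilibrium up to $\sigma=\sqrt2$. The criterion $\theta=1$ appears for neural networks in Kadmon and Sompolinsky (2015). Galla and Farmer (2013) and Garnier-Brun, Benzaquen and Bouchaud (2024) argued that sufficiently complex random games are unlearnable. The rigorous results on random Lotka–Volterra systems that we know of require monotonicity, which for independent weights means $\sigma<1/\sqrt2$ (Clenet, Massol and Najim, 2023; Gueddari, Hachem and Najim, 2025).

Several tools are borrowed. Lemmas A.1 and A.3 use the conditioning method and iteration of Bolthausen (2014). Conditioning was used for lower bounds in estimation by Simchowitz, El Alaoui and Recht (2018) and Celentano, Montanari and Wu (2020), and our lower bound is in their spirit. Uniqueness rests on the comparison inequality of Gordon (1985). The Lyapunov function for the DGAP is Volterra's classical one.

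## 2 The model

### 2.1 Definitions and hypothesis

For $x,y\in\mathbb R^N$ we use the per-player quantities
$$\langle x,y\rangle=\frac1N\sum_i x_iy_i,\qquad |x|=\langle x,x\rangle^{1/2},\qquad \bar x=\frac1N\sum_i x_i .$$
Real functions act on vectors coordinatewise, and a scalar added to a vector is added to every coordinate. The symbol $\|\cdot\|$ denotes the operator norm or the usual Euclidean norm. An event holds *with high probability* (whp) if its probability tends to one as $N\to\infty$. Constants $C$ do not depend on $N$, and $Z$ is a standard normal variable.

**Hypothesis 1.** Each of $N$ players chooses an action in a closed interval $I$. Payoffs are
$$u_i(x)=U\big(x_i,(Ax)_i,\bar x\big).$$
The entries of $A$ are independent $\mathcal N(0,\sigma^2/N)$ variables, with $\sigma>0$. The function $U\in\mathcal C^2(\mathbb R^3)$ has bounded second derivatives, and $\partial^2_{11}U\le-\lambda<0$.

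Whp $\|A\|\le3\sigma$ and $\max_i|A_{ii}|\le N^{-1/3}$. On this event, for large $N$, each $u_i$ is $\lambda/2$-strongly concave in $x_i$, so the best-response map $\mathrm{BR}$ is well defined. Put
$$\phi(\eta,m)=\operatorname{argmax}_{t\in I}U(t,\eta,m).$$
This function is Lipschitz. It gives the best response of a player who neglects her own effect on the two aggregates. That effect is small, and strong concavity gives
$$|\mathrm{BR}(x)-\phi(Ax,\bar x)|\le CN^{-1/3}(1+|x|).\tag{1}$$

**Definition 1.** A profile $x\in I^N$ is an *$\varepsilon$-equilibrium* if $|x-\mathrm{BR}(x)|\le\varepsilon$.

The players' average gain from deviating lies between $\frac\lambda4|x-\mathrm{BR}(x)|^2$ and $C(1+|x|)\,|x-\mathrm{BR}(x)|$. The results can therefore also be read in terms of payoffs.

**Example 1 (Linear-quadratic games).** Let $I=[0,\infty)$, $\mu\ge0$ and
$$u_i(x)=x_i\big(1-\mu\bar x+(Ax)_i\big)-\tfrac12x_i^2.\tag{2}$$
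This is the payoff form of Ballester, Calvó-Armengol and Zenou (2006), with weights of both signs. The parameter $\mu$ measures global competition, and $\sigma$ measures the heterogeneity of interactions.

### 2.2 Learning processes

A rule is *payoff-based* if each player's action depends only on her own past actions, her own past payoffs and private randomization. Our lower bound covers a much larger class.

**Definition 2.** A *procedure* is a sequence $x(1),x(2),\dots$ in $\mathbb R^N$ such that $x(t)$ is a measurable function of $Ax(1),\dots,Ax(t-1)$ and of a random seed independent of $A$.

A procedure may depend on $N$, $U$ and $\sigma$. Every payoff-based rule generates one. So does every rule under which the players pool all past actions and payoffs.

We now define the DGAP for the games (2). Let $(\gamma_n)$ be positive and nonincreasing, with $\gamma_1\le 1/3$, and put $B_n=\log(1/\gamma_n)$. Start from any deterministic $x(1)\in[\gamma_1,B_1]^N$. Round $n$ has two stages.

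- *Exploration.* The players draw independent uniform signs $e_i(n)$ and play $x(n)+\gamma_ne(n)$. Player $i$ observes $\Delta u_i=u_i(x(n)+\gamma_ne(n))-u_i(x(n))$.
- *Updating.* Player $i$ plays $x_i(n+1)$, the point of $[\gamma_n,B_n]$ nearest to $x_i(n)\,(1+e_i(n)\Delta u_i)$.

The truncation is our only change to the update of Bervoets, Bravo and Faure. It keeps exploration feasible and replaces their Lipschitz bound on payoffs, which (2) does not satisfy.

### 2.3 The index

If $x$ is independent of $A$ and $|x|^2=q$, the coordinates of $Ax$ are independent copies of $\sigma\sqrt q\,Z$. This motivates the next definition.

**Definition 3.** A pair $(q,m)$ is *consistent* if
$$m=\mathbb E\,\phi(\sigma\sqrt qZ,m),\qquad q=\mathbb E\,\phi(\sigma\sqrt qZ,m)^2 .$$
Its *index* is
$$\theta(q,m)=\sigma^2\,\mathbb E\big[\partial_\eta\phi(\sigma\sqrt qZ,m)^2\big],$$
with the convention $\theta=0$ if $q=0$.

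When $I$ is compact, Brouwer's theorem provides a consistent pair and, whp, a Nash equilibrium.

## 3 General payoffs

**Theorem 1.** *Assume Hypothesis 1.*

*(i) Suppose that $I$ is compact and that some consistent pair has $\theta<1$. For every $\varepsilon>0$ there are a payoff-based rule and an integer $n_0$, depending only on $(U,I,\sigma,\varepsilon)$, such that whp every profile played after round $n_0$ is an $\varepsilon$-equilibrium.*

*(ii) Let $R>0$, and suppose that every consistent pair with $q\le R^2$ has $\theta>1$. There are $\varepsilon,\delta>0$ such that, for every procedure, whp the linear span of $\{x(t):t\le\delta N\}$ contains no $\varepsilon$-equilibrium $x$ with $|x|\le R$.*

When $I$ is compact, the bound $|x|\le R$ is automatic for large $R$. The theorem then covers every case except the critical one. Part (ii) applies to averages of past profiles as well as to the profiles themselves.

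The idea behind (ii) is as follows. Suppose a procedure eventually finds an approximate equilibrium $x$, with $|x|^2=q$. Let $c$ be the squared length of the projection of $x$ on the directions explored so far. The rest of $x$ contributes fresh Gaussian noise to $Ax$. Hence only a part of the best response to $x$, of squared length $\Psi(c)$, can be predicted. The next profile is chosen before the noise is revealed, so it can raise $c$ at most to $\Psi(c)$.

The function $\Psi$ is increasing, with $\Psi(q)=q$ and $\Psi'(q)=\theta$. If $\theta>1$, there is a level below $q$ at which $\Psi(c)<c$. No procedure can cross that level.

Proofs are collected in the appendix.

## 4 Linear-quadratic games

Throughout this section payoffs are given by (2).

### 4.1 The threshold

**Proposition 1.** *If $\sigma<\sqrt2$, there is exactly one consistent pair $(q,m)$. It satisfies $h:=1-\mu m>0$ and $\theta<1$. If $\sigma>\sqrt2$, every consistent pair has $\theta>1$.*

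Since actions are unbounded, equilibrium could fail to exist. Enough global competition rules this out.

**Corollary 1.** *Let $\sigma>\sqrt2$. There is $\mu_0(\sigma)$ such that, for $\mu\ge\mu_0(\sigma)$, the game whp has a Nash equilibrium. Yet there are $\varepsilon,\delta>0$ such that, for every procedure, whp none of the first $\delta N$ profiles is an $\varepsilon$-equilibrium.*

### 4.2 Below the threshold

Let $v(x)=(\partial u_i/\partial x_i(x))_i$ be the vector of marginal payoffs. The game is *monotone* if $\langle x-y,v(x)-v(y)\rangle\le0$ for all profiles $x,y$. This is the weak form of Rosen's condition with equal weights. By the semicircle law, the spectrum of $(A+A^{\top})/2$ fills $[-\sqrt2\sigma,\sqrt2\sigma]$, so monotonicity fails whp when $\sigma>1/\sqrt2$. The next result shows that learning is unaffected.

**Theorem 2.** *Let $\sigma<\sqrt2$ and $\mu\ge0$, and take $q,h,\theta$ from Proposition 1.*

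*(i) Whp the game has a Nash equilibrium $x^*$. For every $\varepsilon>0$ there is $\varepsilon'>0$ such that whp all $\varepsilon'$-equilibria lie within $\varepsilon$ of one another. The empirical distribution of the coordinates of $x^*$ converges in probability, in the quadratic Wasserstein distance, to the law of $(h+\sigma\sqrt qZ)_+$.*

*(ii) For every $\varepsilon>0$ there is $\delta>0$ such that, for every procedure, whp every $x\ge0$ in the span of $\{x(t):t\le\delta N\}$ satisfies*
$$\langle x-x^*,v(x)\rangle\le-\frac{1-\theta}2\,|x-x^*|^2+\varepsilon(1+|x|^2).\tag{3}$$

From now on, $x^*$ is any Nash equilibrium chosen measurably as a function of $A$.

### 4.3 Convergence of the DGAP

**Theorem 3.** *Let $\sigma<\sqrt2$ and $\mu\ge0$, and let $(x(n))$ be the DGAP.*

*(i) Suppose $\gamma_n\to0$ and $\tau_n:=\sum_{k\le n}\gamma_k\to\infty$. For every $\varepsilon>0$ there are $n_0$ and $\delta>0$, independent of $N$, and an event $\mathcal E$ of high probability such that*
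$$\frac1{\tau_n}\sum_{k\le n}\gamma_k\,\mathbb E\big[|x(k)-x^*|^2\mathbf 1_{\mathcal E}\big]\le\varepsilon\qquad\text{for } n_0\le n\le\delta N .$$

*(ii) Suppose $\gamma_n=\gamma$ is a sufficiently small constant. There are $\delta>0$ and an event $\mathcal E$ of high probability such that*
$$\mathbb E\big[|x(n)-x^*|^2\mathbf 1_{\mathcal E}\big]\le C\sqrt\gamma\,\log^4(1/\gamma)\qquad\text{for }\gamma^{-2}\le n\le\delta N,$$
*where $C$ depends only on $\sigma$ and $\mu$.*

Part (i) includes steps of order $1/n$, as in the original process. Part (ii) controls each round separately, after a delay that is polynomial in the inverse accuracy and independent of $N$.

# Appendix

## A Gaussian tools

We use three standard facts.

- An $L$-Lipschitz function of a standard Gaussian vector exceeds its mean by $Lt$ with probability at most $e^{-t^2/2}$.
- A $k\times l$ standard Gaussian matrix has norm above $\sqrt k+\sqrt l+t$ with probability at most $e^{-t^2/2}$.
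- A subset of the ball of radius $R$ in $\mathbb R^T$ has an $r$-net with at most $(1+2R/r)^T$ points.

**Lemma A.1.** *Fix a procedure and $T\le N$. There are vectors $w_1,\dots,w_T$, orthonormal for $\langle\cdot,\cdot\rangle$, with the following properties. Put $g_t=Aw_t/\sigma$, and let $\mathcal F_t$ be generated by the seed and $g_1,\dots,g_t$.*

*(a) The vector $w_t$ is $\mathcal F_{t-1}$-measurable, and $x(t)\in\operatorname{span}(w_1,\dots,w_t)$.*

*(b) The $g_t$ are independent standard Gaussian vectors, independent of the seed.*

*(c) Given $\mathcal F_t$, the restriction of $A$ to $\{w_1,\dots,w_t\}^\perp$ is distributed as that of an independent copy of $A$.*

*Proof.* Apply Gram–Schmidt to the $x(t)$. When $x(t)$ lies in the preceding span, choose a new orthogonal unit vector measurably. The vectors $Ax(1),\dots,Ax(t-1)$ are $\mathcal F_{t-1}$-measurable, which gives (a).

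For a fixed unit vector $w$, the vector $Aw/\sigma$ is standard Gaussian and independent of $A$ restricted to $w^\perp$. Applying this conditionally on $\mathcal F_{t-1}$ gives (b) and (c) by induction. ∎

Write $G=(g_1,\dots,g_T)$. If $x=\sum_ta_tw_t$, then $|x|=\|a\|$ and $Ax=\sigma Ga$.

Let $a,a'$ be vectors in an inner product space. Call $(\zeta,\zeta')\in\mathbb R^N\times\mathbb R^N$ *$\rho$-Gaussian for $(a,a')$* if the empirical law of $(\zeta_i,\zeta_i')_i$ is within quadratic Wasserstein distance $\rho(\|a\|+\|a'\|)$ of the centered normal law whose covariance is $\sigma^2$ times the Gram matrix of $(a,a')$. For profiles we use $\langle\cdot,\cdot\rangle$ and its norm.

**Lemma A.2.** *For every $\rho>0$ there is $\delta>0$ with the following property. If $G$ is an $N\times T$ standard Gaussian matrix with $T\le\delta N$, then whp $(\sigma Ga,\sigma Ga')$ is $\rho$-Gaussian for $(a,a')$, simultaneously for all $a,a'\in\mathbb R^T$.*

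*Proof.* We may assume $T\ge2$. By linearity it suffices to treat orthonormal pairs.

For a fixed pair, the Wasserstein distance between the empirical law of $(Ga,Ga')$ and $\mathcal N(0,\mathrm{Id}_2)$ is an $N^{-1/2}$-Lipschitz function of $2N$ standard normals. Its mean tends to zero. For large $N$ it therefore exceeds $2r$ with probability at most $e^{-r^2N/2}$.

An $r$-net of the orthonormal pairs has at most $(C/r)^{2T}$ points, so a union bound applies for small $\delta$. Since whp $\|G\|\le3\sqrt N$, the distance is at most $5r$ for all pairs. Take $r$ small. ∎

Fix $q>0$ and $m$, and let $f=\phi(\cdot,m)$. For $|c|\le q$ put
$$\Psi_{q,m}(c)=\mathbb Ef(\eta)f(\eta'),$$
where $\eta,\eta'$ are centered and jointly normal, with variances $\sigma^2q$ and covariance $\sigma^2c$. This function is jointly continuous in $(q,m,c)$.

Let $b_j$ be the coefficients of $f(\sigma\sqrt q\,\cdot)$ in the orthonormal Hermite basis. Then
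$$\Psi_{q,m}(c)=\sum_jb_j^2(c/q)^j,\qquad \sum_jjb_j^2=\sigma^2q\,\mathbb Ef'(\eta)^2 .$$
Hence $\Psi_{q,m}$ is nondecreasing on $[0,q]$. Since $1-t^j\le j(1-t)$ on $[-1,1]$, a consistent pair satisfies
$$\Psi(q)=q,\qquad\Psi'(q^-)=\theta,\qquad q-\Psi(c)\le\theta(q-c).\tag{4}$$
For $0\le c\le q$ we also have
$$\Psi_{q,m}(c)=\mathbb E\tilde f(\sigma\sqrt cZ)^2,\qquad\text{where }\tilde f(t)=\mathbb Ef\big(t+\sigma\sqrt{q-c}\,Z\big).\tag{5}$$

**Lemma A.3.** *Let $(q,m)$ be consistent. Let $y(0)$ be independent of $A$, with $|y(0)|^2\to q$, and put $y(k+1)=\phi(Ay(k),m)$. For each fixed $k\ge1$, the empirical law of $y(k)$ converges to that of $\phi(\sigma\sqrt qZ,m)$ in the quadratic Wasserstein distance, and*
$$|y(k+1)-y(k)|^2\le4q\theta^k+o(1).$$
*All limits are in probability.*

*Proof.* If $q=0$, then $m=\phi(0,0)=0$ and the claim follows from Lipschitz continuity. Let $q>0$.

The iteration is a procedure. Lemmas A.1 and A.2 give the first claim by induction, and in particular $|y(k)|^2\to q$. Let $c$ be the point of $[-q,q]$ nearest to $\langle y(k),y(k-1)\rangle$. The same lemmas and (4) give
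$$|y(k+1)-y(k)|^2=2(q-\Psi(c))+o(1)\le\theta\,|y(k)-y(k-1)|^2+o(1).$$
Finally, $|y(1)-y(0)|^2\le4q+o(1)$. ∎

## B Proof of results of Section 3

### B.1 Proof of Theorem 1(i)

Let $(q,m)$ be consistent with $\theta<1$. The rule has three parameters: integers $k$ and $K$, and a finite grid $\Gamma\subset I$ of mesh $r$.

Each player independently draws a baseline action with the law of $\phi(\sigma\sqrt qZ,m)$, and a uniform label in $\{1,\dots,K\}$. An *epoch* has one round for each label $\ell$ and each $z\in\Gamma$. In that round the players with label $\ell$ try $z$, and the others play their baselines. At the end of the epoch, each player adopts as her baseline the grid point that paid most in her trials. After $k$ epochs the baselines are played forever.

Whp each label is held by at most $2N/K$ players, and the corresponding diagonal blocks of $A$ have norm at most $3\sigma/\sqrt K$. Let $x$ be the baseline profile in some epoch. Let $d_i^z$ be the sum of the absolute changes in $(Ax)_i$ and $\bar x$ in the round in which $i$ tries $z$. The two bounds give $|d^z|\le C/\sqrt K$.

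The payoff of $i$ in that round differs from $U(z,(Ax)_i,\bar x)$ by at most $C(1+|(Ax)_i|+d_i^z)d_i^z$. By strong concavity, her new baseline $x_i'$ satisfies
$$\big(x_i'-\phi((Ax)_i,\bar x)\big)^2\le C(1+|(Ax)_i|)\,r+C\sum_{z\in\Gamma}(1+|(Ax)_i|+d_i^z)d_i^z .$$
Averaging over $i$ gives
$$|x'-\phi(Ax,\bar x)|^2\le C\big(r+\#\Gamma/\sqrt K\big).$$

Let $y(0)$ be the initial baseline profile, and define $y(j)$ as in Lemma A.3. Then $\bar y(j)\to m$ for every $j\ge0$. Choose $k$ so that whp $|y(k+1)-y(k)|\le\varepsilon/2$.

The map $x\mapsto\phi(Ax,\bar x)$ is Lipschitz, uniformly in $N$. Taking $r$ small and then $K$ large therefore makes the final baseline as close to $y(k)$ as we wish. By (1), it is whp an $\varepsilon$-equilibrium. ∎

### B.2 Proof of Theorem 1(ii)

*Step 1: a deterministic alternative.* At a consistent pair with $q\le R^2$ we have $\theta>1$. Hence $q>0$, and by (4) there is $c\in(0,q)$ with $\Psi(c)<c$.

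By continuity and compactness, there is $\beta>0$ such that every $(q,m)\in[0,R^2]\times[-R,R]$ satisfies at least one of the following, where $\phi$ is evaluated at $(\sigma\sqrt qZ,m)$:

(a) $\big|\sqrt q-(\mathbb E\phi^2)^{1/2}\big|+|m-\mathbb E\phi|\ge\beta$;

(b) $\sqrt{\Psi_{q,m}(c)}\le\sqrt c-\beta$ for some $c\in(0,q)$.

*Step 2: the predictable part of a best response.* Fix a small $r>0$. Constants below do not depend on $r$. Take $\delta\le r^2$ small enough for Lemma A.2 with $\rho=r$, and apply Lemma A.1 with $T=\lfloor\delta N\rfloor$. Let $P_s$ be the orthogonal projection on $\operatorname{span}(w_1,\dots,w_s)$.

Let $\mathcal M$ be an $r$-net of $\{a\in\mathbb R^T:\|a\|\le R\}\times[-R,R]$ with at most $(C/r)^{T+1}$ points. For $(a,m)\in\mathcal M$ put
$$q=\|a\|^2,\qquad c_s=\sum_{t<s}a_t^2,\qquad z=\phi(\sigma Ga,m).$$
We claim that, if $\delta$ is small enough, then whp
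$$|P_sz|\le\sqrt{\Psi_{q,m}(c_s)}+Cr\tag{6}$$
for all $s\le T$ and all $(a,m)\in\mathcal M$ with $a\neq0$.

Let $\tilde z=\mathbb E[z\mid\mathcal F_{s-1}]$. Then $\tilde z=\tilde f(\sigma\sum_{t<s}a_tg_t)$, with $\tilde f$ as in (5) for $c=c_s$. Since $\tilde f$ has the Lipschitz constant of $\phi$, Lemma A.2 gives
$$|\tilde z|\le\sqrt{\Psi_{q,m}(c_s)}+Cr.$$

Now condition on $\mathcal F_{s-1}$. The projection $P_s$ is then fixed, by Lemma A.1(a), and has rank $s$. The coordinates of $z-\tilde z$ are independent and centered, with variance at most $C$. Hence
$$\mathbb E\big[|P_s(z-\tilde z)|^2\mid\mathcal F_{s-1}\big]\le Cs/N\le Cr^2 .$$
Moreover, $|P_s(z-\tilde z)|$ is a $CN^{-1/2}$-Lipschitz function of $(g_s,\dots,g_T)$. It therefore exceeds $Cr$ with probability at most $e^{-r^2N/2}$. For small $\delta$ we have $T(C/r)^{T+1}e^{-r^2N/2}\to0$, which proves (6).

*Step 3: conclusion.* Suppose that an $r$-equilibrium $x$ with $|x|\le R$ lies in the span of the $w_t$. Choose $(a,m)\in\mathcal M$ within $r$ of $\big((\langle x,w_t\rangle)_t,\bar x\big)$. By (1) and the bound on $\|A\|$, we have $|x-z|\le Cr$ for large $N$.

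By Lemma A.2, $|z|$ and $\bar z$ are within $Cr$ of $(\mathbb E\phi^2)^{1/2}$ and $\mathbb E\phi$. For small $r$, alternative (a) therefore fails, and (b) holds for some $c\in(0,q)$.

Let $s$ be the first index with $c_{s+1}>c$. Then $c_s\le c$, and
$$\sqrt c-r\le|P_sx|\le|P_sz|+Cr\le\sqrt{\Psi_{q,m}(c)}+Cr\le\sqrt c-\beta+Cr .$$
This is impossible when $r$ is small relative to $\beta$. Take $\varepsilon=r$. ∎

## C Proof of results of Section 4

Put $M=A-\frac\mu N\mathbf 1\mathbf 1^{\top}$, and let $D$ be its diagonal part. Then
$$\phi(Ax,\bar x)=(1+Mx)_+,\qquad v(x)=1+Mx+Dx-x,$$
and whp $\|D\|\le2N^{-1/3}$. The Nash equilibria are the fixed points of $x\mapsto(1+Mx+Dx)_+$. By Schaefer's fixed point theorem, one exists as soon as the solutions of
$$x=t\,(1+Mx+Dx)_+,\qquad t\in[0,1],\tag{7}$$
form a bounded set.

### C.1 Proof of Proposition 1

A consistent pair has $q>0$, since $q=0$ would give both $m=0$ and $m=\phi(0,0)=1$. Put $\Delta=(1-\mu m)/(\sigma\sqrt q)$ and
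$$p_0=\mathbb P(\Delta+Z>0),\qquad p_1=\mathbb E(\Delta+Z)_+,\qquad p_2=\mathbb E(\Delta+Z)_+^2 .$$
Gaussian integration by parts gives $p_2=p_0+\Delta p_1$. Consistency means $\sigma^2p_2=1$ and $m=\sigma\sqrt q\,p_1$. Hence
$$\theta=\sigma^2p_0=1-\sigma^2\Delta p_1 .$$

As a function of $\Delta$, $p_2$ increases strictly from $0$ to $\infty$ and equals $1/2$ at $0$. So $\Delta$ is determined by $\sigma$ and has the sign of $\sqrt2-\sigma$. If $\Delta>0$, the remaining equation has the unique solution $\sigma\sqrt q=1/(\Delta+\mu p_1)$. ∎

For later use, these formulas also give
$$hm=(1-\theta)q.\tag{8}$$

### C.2 Proof of Corollary 1

By a union bound, there is $s=s(\sigma)>0$ such that whp every principal submatrix of $A$ of size $\lceil sN\rceil$ has norm at most $1/4$.

Given $x\ge0$, write $x=x'+x''$, where $x'$ retains the $\lceil sN\rceil$ largest coordinates. The coordinates of $x''$ are at most $\bar x/s$, so $|x''|^2\le\bar x^2/s$. Hence
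$$\langle x,Ax\rangle\le\tfrac14|x|^2+6\sigma|x||x''|\le\tfrac12|x|^2+36\sigma^2\bar x^2/s .$$
For $\mu\ge\mu_0:=36\sigma^2/s$, this gives $\langle x,Mx\rangle\le\frac12|x|^2$ for all $x\ge0$.

A solution of (7) satisfies
$$|x|^2=t\langle x,1+Mx+Dx\rangle\le|x|+\big(\tfrac12+o(1)\big)|x|^2.$$
So the solutions are bounded, and an equilibrium exists.

Now let $x$ be an $\varepsilon$-equilibrium and $y=(1+Mx)_+$. Then
$$|y|^2=\langle y,1+Mx\rangle\le|y|+\tfrac12|y|^2+C|y||x-y|.$$
With (1), this gives $|x|\le3$ for small $\varepsilon$ and large $N$. Apply Proposition 1 and Theorem 1(ii) with $R=3$. ∎

### C.3 Proof of Theorem 2

Fix $\rho\in(0,1)$. Run the iteration of Lemma A.3 from $y(0)=\sqrt q\,\mathbf 1$, and let $y=y(k)$ with $k=k(\rho)$ large. Then $y\ge0$, and whp
$$|y-(h+Ay)_+|\le\rho,\qquad\big||y|^2-q\big|\le\rho,\qquad|\bar y-m|\le\rho.\tag{9}$$

**Lemma C.1.** *Assume (9). Let $x\ge0$, and suppose that $(Ay,\zeta)$ is $\rho$-Gaussian for $(y,x)$. Then*
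$$\langle x-y,\,1-\mu\bar x+\zeta-x\rangle\le-\frac{1-\theta}2|x-y|^2+C\rho(1+|x|^2),$$
*where $C$ depends only on $\sigma$ and $\mu$.*

*Proof.* Write $O$ for any term bounded by $C\rho(1+|x|^2)$.

The function $\psi(t)=\mathbb E(h+\sigma\sqrt tZ)_+^2$ has derivative $\sigma^2\mathbb P(h+\sigma\sqrt tZ>0)$. This decreases in $t$ because $h>0$. So $\psi$ is concave, and $\psi(t)\le q+\theta(t-q)$. Since $x\ge0$,
$$\langle x,h+\zeta\rangle\le\tfrac12|x|^2+\tfrac12|(h+\zeta)_+|^2\le\tfrac{1+\theta}2|x|^2+\tfrac{1-\theta}2q+O .$$

Next, (9), Gaussian integration by parts and (8) give
$$\begin{aligned}\langle y,h+\zeta\rangle&=\langle(h+Ay)_+,h+\zeta\rangle+O\\&=hm+\theta\langle x,y\rangle+O=(1-\theta)q+\theta\langle x,y\rangle+O .\end{aligned}$$
Combining the two estimates,
$$\langle x-y,h+\zeta-x\rangle\le-\tfrac{1-\theta}2\big(|x|^2+q-2\langle x,y\rangle\big)+O=-\tfrac{1-\theta}2|x-y|^2+O .$$
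Replacing $h$ by $1-\mu\bar x$ adds $-\mu(\bar x-m)(\bar x-\bar y)\le\mu\rho|\bar x-m|$. ∎

**Lemma C.2.** *Let $0\le s<\sqrt2$, $h'\in\mathbb R$ and $\chi(t)=\mathbb E(h'+s\sqrt tZ)_+^2$. Suppose that $r,b\ge0$ satisfy*
$$r^2+b^2+\chi(r^2)\le2r\sqrt{\chi(r^2+b^2)}.\tag{10}$$
*Then $b=0$. If $h'\le0$, then also $r=0$.*

*Proof.* Suppose $h'>0$. Then (10) forces $r>0$. Its left side is at least $2\sqrt{(r^2+b^2)\chi(r^2)}$, so
$$\frac{\chi(r^2)}{r^2}\le\frac{\chi(r^2+b^2)}{r^2+b^2}.$$
But $\chi(t)/t=\mathbb E(h'/\sqrt t+sZ)_+^2$ is strictly decreasing. Hence $b=0$.

Suppose $h'\le0$. Then $\chi(0)=0$ and $\chi'\le s^2/2<1$. The right side of (10) is at most $r^2+\chi(r^2+b^2)$, so $b^2\le s^2b^2/2$ and $b=0$. Now (10) gives $r^2=\chi(r^2)\le s^2r^2/2$, so $r=0$. ∎

We use Gordon's min–max inequality (Gordon, 1985; see Thrampoulidis, Oymak and Hassibi, 2015) in the following form. Let $S\subset\mathbb R^N\times\mathbb R^N$ be compact, and let $g,g'$ be independent standard Gaussian vectors. Then
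$$\mathbb P\Big(\min_{(x,\eta)\in S}|Ax-\eta|<\rho\Big)\le2\,\mathbb P\Big(\min_{(x,\eta)\in S}\big\{\big|\eta-\sigma|x|g\big|-\sigma\langle g',x\rangle\big\}\le\rho\Big).$$
This is the usual statement with the maximum taken over the unit sphere. The variable $\eta$ enters only through the nonrandom term.

**Proof of (i).** Apply Lemma A.1 to $y(0),\dots,y(k)$. Decompose $x=\sum_ta_tw_t+x^\perp$. With $g,g'$ independent of $A$, put
$$\zeta(x)=\sigma Ga+\sigma|x^\perp|g.$$
Call $(x,\eta)$ *admissible* if $|\eta-\zeta(x)|\le\sigma\langle g',x^\perp\rangle+\rho$.

By Lemma A.1(c), Gordon's inequality applies conditionally on $G$ to the pairs $(x^\perp,\eta-\sigma Ga)$. For a compact set $S$ depending measurably on $G$, it gives
$$\mathbb P\big(\exists x:(x,Ax)\in S\big)\le2\,\mathbb P\big(S\text{ contains an admissible pair}\big).\tag{11}$$
Whp the matrix $(G,g,g')$ satisfies Lemma A.2, $|g'|\le2$, and the projection of $g'$ on the span of the $w_t$ has norm at most $\rho$. We assume this when studying admissible pairs.

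*Step 1: admissible pairs nearly satisfy (10).* Fix $R\ge1$. Let $(x,\eta)$ be admissible, with $x\ge0$, $|x|\le R$ and $|\eta|\le3\sigma R$. Suppose that
$$|x-(h'+t\eta)_+|\le\rho\tag{12}$$
for some $t\in[0,1]$ and $|h'|\le1+\mu R$. Put
$$s=t\sigma,\qquad r=|x|,\qquad b=s\langle g',x\rangle_+,\qquad\zeta=\zeta(x).$$
Below, the constants in $O(\rho)$ depend only on $R,\sigma,\mu$. Admissibility gives $|t\eta-t\zeta|\le b+O(\rho)$.

For all real $\alpha,\beta$,
$$(\alpha-\beta)^2\ge\alpha_+^2-2\alpha_+\beta+\beta_+^2.$$
Apply this to the coordinates of $h'+t\eta$ and $h'+t\zeta$, and average. With $\chi$ as in Lemma C.2,
$$b^2\ge r^2-2\langle x,h'+t\zeta\rangle+\chi(r^2)-O(\rho).$$
Since $b^2=sb\langle g',x\rangle$, it follows that
$$r^2+b^2+\chi(r^2)\le2\langle x,h'+t\zeta+sbg'\rangle+O(\rho)\le2r\sqrt{\chi(r^2+b^2)}+O(\rho).$$
The last inequality uses $x\ge0$, Cauchy–Schwarz and Lemma A.2.

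The parameters $(s,h',r,b)$ range over a compact set on which $s\le\sigma<\sqrt2$. By Lemma C.2 and continuity, $b\to0$ uniformly as $\rho\to0$. If moreover $h'\le\rho$, then $r\to0$ uniformly as well.

*Step 2: existence.* Let $S$ consist of the pairs with $x\ge0$, $|x|=1$ and $|\eta|\le3\sigma$ that satisfy (12) for some $t\in[0,1]$ and $h'\in[-\mu,\rho]$. For a small value $\rho=\rho_0$, Step 1 shows that whp $S$ contains no admissible pair. By (11), whp it contains no pair $(x,Ax)$.

Apply this to $x/|x|$, with $h'=t(1-\mu\bar x)/|x|$. We obtain
$$|x-t(1+Mx)_+|>\rho_0|x|\qquad\text{whenever }x\ge0,\ |x|\ge R:=1/\rho_0,\ t\in[0,1].$$
For large $N$, all solutions of (7) and all $\frac12$-equilibria therefore satisfy $|x|\le R$. In particular, a Nash equilibrium exists.

*Step 3: uniqueness.* Given $\varepsilon>0$, take $\rho$ small. Let $S$ consist of the pairs with $x\ge0$, $|x|\le R$, $|\eta|\le3\sigma R$ and
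$$|x-(1-\mu\bar x+\eta)_+|\le\rho,\qquad|x-y|\ge\varepsilon/2 .$$
Suppose that such a pair is admissible, and put $p=1-\mu\bar x+\zeta(x)$. By Step 1 with $t=1$, both $|\eta-\zeta(x)|$ and $|x-p_+|$ tend to zero uniformly with $\rho$.

Since $y\ge0$, we have $\langle p_+-y,p-p_+\rangle\ge0$. Hence $\langle x-y,p-x\rangle$ is bounded below by a quantity that tends to zero with $\rho$.

On the other hand, $(Ay,\zeta(x))$ is $\rho$-Gaussian for $(y,x)$. Lemma C.1 then forces $|x-y|<\varepsilon/2$ for small $\rho$, a contradiction.

By (11) and (1), whp every $\rho/2$-equilibrium is within $\varepsilon/2$ of $y$. This proves the uniqueness claim. Since $\varepsilon$ is arbitrary, Lemma A.3 gives the limiting distribution of $x^*$.

**Proof of (ii).** Place $y(0),\dots,y(k)$ before the given procedure. The result is again a procedure. By Lemmas A.1 and A.2, for small $\delta$, whp $(Ay,Ax)$ is $\rho$-Gaussian for $(y,x)$ for every $x$ in the span.

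Apply Lemma C.1 with $\zeta=Ax$. Adding $Dx$ and replacing $y$ by $x^*$ costs at most $C(\|D\|+|y-x^*|)(1+|x|^2)$. By Step 3, $|y-x^*|$ is whp as small as we wish when $\rho$ is small. ∎

### C.4 Proof of Theorem 3

*Step 1: one round.* Drop the index $n$, so that $x\in[\gamma,B]^N$. Put $\xi_i=e_i\Delta u_i$. Expanding (2),
$$\xi_i=\gamma\Big[1+(Mx)_i-x_i+x_ie_i(Me)_i+\gamma(Me)_i-\tfrac\gamma2e_i\Big].$$
The mean of $\xi$ over the signs is exactly $\gamma v(x)$. If $\|A\|\le3\sigma$, then $|\xi|\le C\gamma B$.

For $z\in[0,B]^N$ define, with $0\log0=0$,
$$V(x)=\frac1N\sum_i\Big(x_i-z_i+z_i\log\frac{z_i}{x_i}\Big).$$
On $[\gamma,B]^N$ we have
$$\frac{|x-z|^2}{2B}\le V(x)\le4B|x-z|.\tag{13}$$
The lower bound holds because $(t\log t)''\ge1/B$ on $(0,B]$. For the upper bound, the $i$th term is at most $2|x_i-z_i|$ if $x_i\ge z_i/2$. Otherwise it is at most $2|x_i-z_i|\log(B/\gamma)$, and $\log(B/\gamma)\le2B$.

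Let $x_i'=\max\{x_i(1+\xi_i),\gamma\}$. Distinguishing the cases $\xi_i\ge-1$ and $\xi_i<-1$ gives
$$x_i'-x_i\le x_i\xi_i+\gamma|\xi_i|+B\xi_i^2 .$$
Distinguishing the cases $\xi_i\ge-1/2$ and $\xi_i<-1/2$ gives
$$-\log(x_i'/x_i)\le-\xi_i+8B\xi_i^2 .$$
Capping $x_i'$ at $B$ can only lower $V$, because $z_i\le B$. Therefore, if $\mathcal G_n$ is generated by $A$ and the signs before round $n$,
$$\mathbb E[V(x(n+1))\mid\mathcal G_n]\le V(x(n))+\gamma_n\langle x(n)-z,v(x(n))\rangle+C\gamma_n^2B_n^4.\tag{14}$$

*Step 2: the recursion.* Fix a small $\rho>0$. Put $B_*=\log(1/\rho)$ and $z=\min(x^*,B_*)$. By Theorem 2(i) and the normal tail bound, whp $|x^*|\le C$ and $|z-x^*|\le C\rho$.

Let $\mathcal E_n\in\mathcal G_n$ be the event that $x^*$ exists, these two bounds hold, $\|A\|\le3\sigma$, and $x(1),\dots,x(n)$ satisfy (3) with $\varepsilon=\rho$. These events decrease with $n$. The DGAP is a procedure that plays two profiles per round. By Theorem 2(ii), there is $\delta>0$ such that $\mathcal E:=\mathcal E_{\lfloor\delta N\rfloor}$ has high probability.

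On $\mathcal E_n$, for small $\rho$ and with $\kappa=(1-\theta)/4$,
$$\langle x(n)-z,v(x(n))\rangle\le-\kappa|x(n)-z|^2+C\rho .$$
Put
$$a_n=\mathbb E[V(x(n))\mathbf 1_{\mathcal E_n}],\qquad d_n=\mathbb E[|x(n)-z|^2\mathbf 1_{\mathcal E_n}].$$
Since $V\ge0$, inequality (14) gives, whenever $B_n\ge B_*$,
$$a_{n+1}\le a_n-\kappa\gamma_nd_n+C\gamma_n(\rho+\gamma_nB_n^4).\tag{15}$$

*Step 3: proof of (i).* Let $n_1$ be the first index with $B_{n_1}\ge B_*$. By (13), $a_{n_1}$ and $d_1,\dots,d_{n_1}$ are bounded independently of $N$. Also $\gamma_nB_n^4\to0$. Summing (15) therefore gives
$$\frac1{\tau_n}\sum_{k\le n}\gamma_kd_k\le C\rho$$
for all $n$ beyond some $n_0$ independent of $N$. Use $|z-x^*|\le C\rho$ and take $\rho$ small.

*Step 4: proof of (ii).* Take $\rho=\gamma$, so that $B_*=B$. By (13) and Jensen's inequality, $d_n\ge a_n^2/(16B^2)$. Thus (15) becomes
$$a_{n+1}\le a_n-\frac{\kappa\gamma}{16B^2}a_n^2+C_1\gamma^2B^4,$$
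where we may take $C_1\ge8$.

Let $a^*=(32C_1\gamma/\kappa)^{1/2}B^3$. While $a_n\ge a^*$, it falls by at least $C_1\gamma^2B^4$ per round. It never rises by more than this amount. Since $a_1\le4B^2$, we have $a_n\le a^*+C_1\gamma^2B^4$ for all $n\ge\gamma^{-2}$.

By (13), $d_n\le2Ba_n\le C\sqrt\gamma B^4$. Together with $|z-x^*|\le C\gamma$, this proves the claim. ∎
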